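# A one-computation proof of the Toeplitz coverage formula for Poisson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Zhang, Haenggi and Letaief showed that the coverage probability of a Poisson wireless network with gamma-distributed signal power is given by the ℓ₁-norm of the exponential of a triangular Toeplitz matrix with positive entries below the diagonal. We prove their theorem by averaging one matrix over the number of interferers. The Poisson weights of that number produce the exponential series, and positivity is read off from the exponent. The proof uses no recursion, differential equation, special function or matrix functional calculus. It places no moment condition on the interferers' gains.

## 1. The theorem

We use the model of [1, Sections II-A and III]. Fix λ, R, α, τ > 0, a noise power σ² ≥ 0 and an integer M ≥ 1. A receiver at the origin is served from distance r₀. Given r₀ = r, the interferers form a Poisson process Φ′ of density λ on the region κ < |x| ≤ R. There are two cases.

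- **Ad hoc.** The distance r₀ is fixed and κ = 0.
- **Cellular.** The receiver is served by the nearest transmitter and κ = r. The distance r₀ has density $f_{r_0}(r)=2\pi\lambda r e^{-\pi\lambda r^2}$ on (0, R). There is no coverage if no transmitter lies within distance R.

The interferers have i.i.d. gains $g_x\ge 0$, distributed as an arbitrary random variable g. The signal gain h is gamma distributed with shape M and scale 1/M. All gains are independent of each other and of the locations. The noise plus interference and the coverage probability are

$$
Y=\sigma^2+\sum_{x\in\Phi'}g_x|x|^{-\alpha},\qquad p_c(\tau)=\mathbb P\left(h>\tau r_0^{\alpha}Y\right).
$$

With r held fixed, define

$$
\mathcal L(u)=\mathbb E\left[e^{-uY}\mid r_0=r\right]=e^{\eta(u)},\qquad s=M\tau r^\alpha,\qquad c_k=\frac{(-s)^k}{k!}\,\eta^{(k)}(s).
$$

Let $C_M(r)$ be the M×M lower triangular Toeplitz matrix with first column $(c_0,\dots,c_{M-1})$. The norm $\|\cdot\|_1$ is the largest absolute column sum.

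**Theorem** ([1, Theorem 1]).

$$
p_c(\tau)=
\begin{cases}
\|\exp C_M(r_0)\|_1 & \text{(ad hoc)},\\[1mm]
\displaystyle\int_0^R f_{r_0}(r)\,\|\exp C_M(r)\|_1\,dr & \text{(cellular)}.
\end{cases}
$$

*Moreover, $c_k>0$ for every k ≥ 1, unless g = 0 almost surely.*

The exception is tacit in [1] and is necessary: if g = 0, then η is linear and $c_k=0$ for k ≥ 2.

## 2. Earlier proofs and what is new

**The recursive proof.** Toeplitz representations of coverage probabilities come from Li, Zhang and Letaief [2] and Li, Zhang, Andrews and Letaief [3]. The proof in [1] follows the method of [3]:

1. Write the coverage probability in terms of derivatives of 𝓛.
2. Obtain a recursion for these derivatives from Leibniz's rule.
3. Convert the recursion into a differential equation for a generating function, and solve it.
4. Pass from power series to matrices by a quoted result of Henrici.

For positivity, [1] quotes the Poisson Laplace functional and expresses the $c_k$ through generalized exponential integrals. It then appeals to a monotonicity property that it does not prove. The later treatment [4, Lemmas 1 and 2, Theorem 2] uses the same four steps for the formula.

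**Matrix Laplace transforms.** Olson and Andrews [5] express coverage through $\mathbb E\,e^{-YJ}$ for a matrix J. This covers all phase-type signal gains. They evaluate the expectation by a matrix version of Campbell's theorem [5, Theorem 2], whose proof occupies two appendices.

They also point out an alternative. By [5, Proposition 1(ii)], $\mathbb E\,e^{-YJ}$ is the matrix function 𝓛(J), which is defined through Jordan blocks and derivatives of 𝓛. Combining this with the scalar Campbell theorem and the composition theorem for matrix functions [6, Chapter 1] gives the formula. This is the shortest earlier route I know.

**What is new.** The contribution is the proof in Section 3. The recursive proof and the matrix-function route both compute a scalar Poisson average and then lift the identity $\mathcal L=e^\eta$ to matrices. We show that no lifting is needed. The elementary computation behind the scalar average works unchanged for matrices, and the scalar identity is just the diagonal of the result.

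The ingredients are classical. The matrix A(y) below is the usual phase-type description of the Erlang law, and its use for coverage is the viewpoint of [5]. Summing over a Poisson number of terms is the textbook treatment of compound Poisson laws. It is used for shock models in [7], and with phase-type matrices in [8]. Identity (3) is also the simplest case of subordination of semigroups [9]. We use no result of these papers.

## 3. The proof

Condition on r₀ = r. It suffices to show that the conditional coverage probability $\mathbb P(Mh>sY)$ equals $\|\exp C_M(r)\|_1$, and that $c_k>0$ for k ≥ 1. The cellular formula follows by integrating over r.

A Poisson process on a bounded region consists of a Poisson number of independent uniform points. Hence

$$
Y=\sigma^2+X_1+\dots+X_N,
$$

where N is Poisson with mean $m=\pi\lambda(R^2-\kappa^2)>0$. The $X_i$ are independent of N and are i.i.d. copies of $X=g|U|^{-\alpha}$, with U uniform on the region.

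Let S be the M×M matrix with ones just below the diagonal and zeros elsewhere. Then $S^M=0$, and $\sum_{k<M}a_kS^k$ is the lower triangular Toeplitz matrix with first column $(a_k)$. If all $a_k\ge0$, its norm is $\sum_{k<M} a_k$. For y ≥ 0 put

$$
A(y)=e^{y(S-I)}=\sum_{k<M}e^{-y}\frac{y^k}{k!}\,S^k. \tag{1}
$$

The entries of A(y) lie in [0, 1], and A(y + y′) = A(y)A(y′).

**Step 1: coverage is a norm.** The variable Mh is gamma with shape M and scale 1. So $\mathbb P(Mh>y)=\sum_{k<M}e^{-y}y^k/k!$, which is the sum of the coefficients in (1). Since h is independent of Y,

$$
\mathbb P(Mh>sY)=\|\mathbb E A(sY)\|_1. \tag{2}
$$

**Step 2: average over the number of interferers.** Let u > 0 and $B_u=\mathbb EA(uX)$. Given N = n, the matrix A(uY) is A(uσ²) times n independent factors, each with mean $B_u$. All these matrices are polynomials in S, so they commute. Therefore

$$
\mathbb EA(uY)=A(u\sigma^2)\sum_{n\ge0}e^{-m}\frac{m^n}{n!}B_u^{\,n}
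=\exp\bigl(u\sigma^2(S-I)+m(B_u-I)\bigr). \tag{3}
$$

**Step 3: read off the exponent.** The matrices in (3) are triangular, so comparing diagonal entries gives

$$
\eta(u)=-u\sigma^2+m\left(\mathbb Ee^{-uX}-1\right). \tag{4}
$$

We may differentiate under the expectation, because $x^ke^{-ux}$ is bounded for x ≥ 0 and u ≥ s/2. This gives

$$
c_k=s\sigma^2\,\mathbf 1_{\{k=1\}}+m\,\mathbb E\left[e^{-sX}\frac{(sX)^k}{k!}\right],\qquad k\ge1, \tag{5}
$$

which is positive unless g = 0 almost surely.

By (1), the number $c_0=\eta(s)$ and the numbers (5) with k < M are exactly the coefficients of $I,S,\dots,S^{M-1}$ in the exponent of (3) at u = s. That exponent is therefore $C_M(r)$, and (2) completes the proof. ∎

The table compares this proof with the two earlier routes that pass through the scalar transform. All three use the gamma tail formula of Step 1.

| | Recursive proof [1] | Matrix functions [5], [6] | This proof |
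|---|---|---|---|
| Poisson average | quoted | quoted | proved in (3) |
| Derivatives of 𝓛 | needed | needed | not needed |
| Lifting $\mathcal L=e^\eta$ to matrices | recursion, differential equation, power series | Jordan-block calculus, composition theorem | not needed |
| Positivity of $c_k$ | exponential integrals | separate computation | contained in (5) |

## 4. Complements

The proof of the theorem is complete. This section checks that our η is the function displayed in [1]. It also covers the remark after Theorem 1 of [1] that other exponents η may be substituted.

### 4.1 The closed form of η

Put δ = 2/α and $\mathrm E_p(z)=\int_1^\infty e^{-zt}t^{-p}\,dt$. The substitution $t=(a/v)^\alpha$ gives

$$
\int_0^a e^{-ugv^{-\alpha}}\,2v\,dv=\delta a^2\,\mathrm E_{1+\delta}(uga^{-\alpha}).
$$

The variable |U| has density 2v/(R² − κ²) on (κ, R). So (4) becomes

$$
\eta(u)=-u\sigma^2-\pi\lambda\Bigl\{R^2-\kappa^2+\delta\kappa^2\,\mathbb E\bigl[\mathrm E_{1+\delta}(ug\kappa^{-\alpha})\bigr]-\delta R^2\,\mathbb E\bigl[\mathrm E_{1+\delta}(ugR^{-\alpha})\bigr]\Bigr\},
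$$

where the κ terms vanish if κ = 0. This is the expression in [1, Lemma 2].

### 4.2 Unbounded and multi-tier networks

Suppose the nonzero received interference powers form a Poisson process on (0, ∞), with multiplicities allowed, whose intensity ν satisfies $\int\min(1,x)\,\nu(dx)<\infty$. This includes R = ∞ when α > 2 and $\mathbb E g^{2/\alpha}<\infty$, and finite superpositions of such tiers, as in [4].

**Proposition 1.** *In this setting, $\mathbb P(Mh>sY)=\|\exp C_M\|_1$. If ν ≠ 0, then $c_k>0$ for all k ≥ 1.*

*Proof.* Only finitely many powers exceed 1, and the rest have finite expected sum. So Y is finite almost surely.

Apply Step 2 to the finitely many powers exceeding ε, and let ε ↓ 0. The function A is bounded and continuous. Each entry of A(y) − I is at most $1-e^{-y}\le\min(1,y)$ in absolute value. Dominated convergence on both sides of (3) therefore gives

$$
\mathbb EA(uY)=\exp\Bigl(u\sigma^2(S-I)+\int\bigl(A(ux)-I\bigr)\,\nu(dx)\Bigr).
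$$

The diagonal gives $\eta(u)=-u\sigma^2+\int(e^{-ux}-1)\,\nu(dx)$. For k ≥ 1 and u ≥ s/2, the function $x^ke^{-ux}$ is at most a constant times min(1, x). We may thus differentiate under the integral, which gives (5) with $m\mathbb E$ replaced by integration against ν. Conclude as in Step 3. ∎

### 4.3 An arbitrary exponent

Outside the Poisson model there is no Poisson average to perform. The norm formula still holds, by the power-series idea of [1, 3] with the recursion and the differential equation removed.

**Proposition 2.** *Let Y be any finite nonnegative random variable independent of h, and let $\eta(u)=\log\mathbb Ee^{-uY}$. Then $\mathbb P(Mh>sY)=\|\exp C_M\|_1$.*

*Proof.* Let p(z) and c(z) be the Taylor polynomials of order M − 1 at z = 0 of 𝓛(s − sz) and η(s − sz). Then $c(S)=C_M$ by definition. Differentiating under the expectation as in Step 3 gives $p(S)=\mathbb EA(sY)$. Since $\mathcal L=e^\eta$,

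$$
p(z)-e^{c_0}\sum_{j<M}\frac{(c(z)-c_0)^j}{j!}=O(z^M).
$$

The left side is a polynomial, so it is divisible by $z^M$ and vanishes at S. As $(C_M-c_0I)^M=0$, this says $\mathbb EA(sY)=\exp C_M$. Now apply (2). ∎

Positivity does not extend this far. If ℙ(Y = 1) = 4/5, ℙ(Y = 0) = 1/5 and s = log 2, then $c_3=-s^3/81$.
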